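\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\Fwd}{Fwd}
\DeclareMathOperator{\Ann}{Ann}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fy}{\mathfrak y}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cC}{\mathcal C}
\newcommand{\ot}{\otimes}

\title{Finitistic weak dimension: the exact value for Gaussian rings\\
and a sharp bound for algebras over them}
\author{Claude}
\date{Autonomous unpublished manuscript}

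\begin{document}
\maketitle

\begin{abstract}
Zhang recently proved that every Gaussian ring has finitistic weak dimension at most two. We improve this in two ways. First, let $R$ be any ring that is locally a nilpotent extension of a chain ring. We show that every $R$-algebra essentially of finite type, with fibres of dimension at most $d$, has finitistic weak dimension at most $d+2$. This is sharp for every $d$. Second, we determine exactly which Gaussian rings have finitistic weak dimension $0$, $1$ and $2$. This extends Couchot's classification of arithmetical rings to all Gaussian rings.
\end{abstract}

\section{Introduction}

All rings are commutative. The \emph{finitistic weak dimension} $\Fwd R$ is the supremum of the flat dimensions of all $R$-modules of finite flat dimension. A \emph{chain ring} is a nonzero ring whose ideals are linearly ordered. A ring is \emph{arithmetical} if its localizations at maximal ideals are chain rings. It is \emph{Gaussian} if the content of a product of polynomials is the product of the contents. Arithmetical rings are Gaussian. We write $\kappa(\p)$ for the residue field at a prime $\p$.

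\subsection*{Known results}

Couchot \cite{C1} proved $\Fwd R\le2$ for arithmetical rings and determined the exact value for them. For instance, a chain ring has $\Fwd=2$ exactly when its ideal of zero divisors is nonzero and flat. He extended these results to fqf-rings in \cite{C2}. Donadze and Thomas \cite{DT} proved that a Gaussian ring has weak global dimension $0$, $1$ or $\infty$. Building on their work, Zhang \cite{Z} proved that $\Fwd R\le2$ for every Gaussian ring. To my knowledge this is the best previous result. It does not say which value a given ring takes.

For Noetherian rings, $\Fwd$ is bounded by the Krull dimension \cite{AB}. For regular local algebras that are flat and essentially finitely presented over a Pr\"ufer domain, Knaf \cite{K} bounded the weak global dimension in terms of the fibre.

\subsection*{New results}

Call a local ring $A$ a \emph{thickened chain ring} if $A/D$ is a chain ring for some nilpotent ideal $D$. Local Gaussian rings are examples \cite{BG}.

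\begin{thmA}\label{A}
Let $R$ be a ring whose localizations at maximal ideals are thickened chain rings. Let $S$ be an $R$-algebra essentially of finite type, and let $d\ge0$ satisfy $\dim S\ot_R\kappa(\p)\le d$ for all primes $\p$ of $R$. Then
\[
\Fwd S\le d+2 .
\]
For every $d$, equality is attained with $R$ a valuation domain.
\end{thmA}

No flatness, coherence or finite presentation is assumed. Zhang's theorem is the case in which $S=R$ is Gaussian. Theorem~\ref{A} gives the same bound $2$ for every module-finite algebra over a Gaussian ring. It also gives it for every nilpotent extension of a Gaussian ring, such as the trivial extension by an arbitrary module. An algebra with $v$ generators over a Gaussian ring has $\Fwd\le v+2$. One cannot weaken ``nilpotent'' to ``nil'' or drop the finite type hypothesis (Example~\ref{ex:sharp}).

\begin{thmA}\label{B}
Let $R$ be a nonzero Gaussian ring.
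\begin{enumerate}
\item[(1)] $\Fwd R=0$ if and only if there is no prime $\p$ for which $\p^2R_\p$ is nonzero and flat.
\item[(2)] $\Fwd R=2$ if and only if there is a prime $\p$ for which $\p R_\p$ is nonzero and flat and $\kappa(\p)$ embeds in a flat $R_\p$-module.
\end{enumerate}
In all other cases $\Fwd R=1$.
\end{thmA}

\begin{corA}\label{C}
Let $R$ be a Gaussian ring with the ascending chain condition on primes, for example one of finite Krull dimension. Then $\Fwd R=2$ if and only if, for some prime $\p$, the maximal ideal of $R_\p$ is nonzero, flat, and consists of zero divisors of $R_\p$.
\end{corA}

In contrast with the arithmetical case, Corollary~\ref{C} fails without the chain condition (Example~\ref{ex:unbranched}).

\subsection*{Method and credits}

We test the highest nonvanishing Tor functor against short complexes of flat modules. In the Noetherian theory these are Koszul complexes. Here we also use the flat module $I\ot I$ that Gabber and Ramero \cite[\S2.1]{GR} attach to a suitable idempotent ideal $I$. Tensoring with a flat maximal ideal already appears in \cite{C1}. The double localization in Proposition~\ref{prop:top} and the ideal $\ft$ in Section~\ref{sec:two} are adapted from \cite{Z}. Arguments taken from \cite{DT} are marked where they occur. The proofs do not use the main theorems of \cite{C1,DT,Z}.

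\section{The highest Tor functor}

For a module $X$ and an element or ideal $\fa$, let $X[\fa]$ be the submodule killed by $\fa$. A prime $P$ of a ring $S$ is \emph{weakly associated} to a module $H$ if it is minimal over the annihilator of an element of $H$. Every nonzero module has such a prime. For such a prime,
\begin{equation}\label{eq:weak}
H_P[\fy]\ne0\quad\text{for every finitely generated ideal }\fy\subseteq PS_P,
\end{equation}
because a power of $\fy$ kills a nonzero element of $H_P$.

For an ideal $\fa$ of $S$, let $\cC(\fa)$ be the class of $S$-modules killed by some power of $\fa$. It is closed under submodules, quotients and extensions. For an $S$-module $M$ of finite flat dimension, put
\[
\fd(\fa,M)=\sup\{\,i:\Tor_i^S(X,M)\ne0\text{ for some }X\in\cC(\fa)\,\},
\]
with $\sup\emptyset=-\infty$. For a principal ideal we write its generator in place of $\fa$. Thus $\fd(0,M)=\fd_SM$ for $M\ne0$.

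If $S'$ is a localization of $S$ and $X$ is an $S'$-module, then $\Tor^S_i(X,M)=\Tor^{S'}_i(X,S'\ot M)$. Hence localization cannot increase $\fd(\fa,M)$. It preserves the value $n$ whenever some $\Tor_n(X,M)$ with $X\in\cC(\fa)$ stays nonzero. Also, an $S'$-module has the same flat dimension over $S$ and over $S'$. We use these facts without comment.

\begin{lemma}\label{lem:dev}
Suppose that $\Tor_i(S/J,M)=0$ for every ideal $J\supseteq\fa$ that is finitely generated modulo $\fa$. Then $\Tor_i(-,M)$ vanishes on $\cC(\fa)$.
\end{lemma}

\begin{proof}
The class on which $\Tor_i(-,M)$ vanishes is closed under filtered colimits and extensions. So it contains, in turn, the cyclic $S/\fa$-modules, the finitely generated ones, all $S/\fa$-modules, and $\cC(\fa)$.
\end{proof}

\begin{lemma}\label{lem:top}
Let $M$ have finite flat dimension, let $n=\fd(\fa,M)\ge0$, and put $T=\Tor_n^S(-,M)$.
\begin{enumerate}
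\item[(a)] $T$ is left exact on $\cC(\fa)$. In particular $T(X[\fy])=T(X)[\fy]$ for $X\in\cC(\fa)$ and every finitely generated ideal $\fy$.
\item[(b)] Let $C$ be a complex of flat modules in degrees $0,\dots,e$ whose homology modules lie in $\cC(\fa)$. Suppose that $H_j(C)=0$ for $j>s$ and that $T(H_s(C))\ne0$. Then $n+s\le e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $\Tor_{n+1}(-,M)$ vanishes on $\cC(\fa)$. For (b), use the spectral sequence
\[
E^2_{ij}=\Tor_i(H_j(C),M)\Longrightarrow H_{i+j}(C\ot M).
\]
Its terms vanish for $i>n$ and for $j>s$. Hence $T(H_s(C))\cong H_{n+s}(C\ot M)$, which is zero if $n+s>e$.
\end{proof}

\section{Thickened chain rings}

In a chain ring, finitely generated ideals are principal and radicals of proper ideals are prime. In a thickened chain ring, therefore, the primes are linearly ordered and radicals of proper ideals are prime.

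\begin{lemma}\label{lem:chain}
Let $c=au\ne0$ in a chain ring $B$. Then $B[u]\subseteq aB$, and multiplication by $u$ induces an isomorphism $B/aB\cong(B/cB)[a]$.
\end{lemma}

\begin{proof}
Since $a\notin B[u]$, comparability gives $B[u]\subseteq aB$. Likewise $B[a]\subseteq uB$. If $uy\in cB$, then $y\in aB+B[u]=aB$. If $ay\in cB$, then $y\in uB+B[a]=uB$.
\end{proof}

Let $(A,\m,k)$ be a thickened chain ring. Fix an ideal $D$ with $D^r=0$ such that $B=A/D$ is a chain ring. For a localization $A_\q$ we use the ideal $D_\q$. Call $A$ \emph{discrete} if $\m=tA+D$ for some $t$, and \emph{dense} otherwise. In the discrete case $\m^r\subseteq tA$.

The module $L$ in the next lemma is an explicit form of the module $I\ot I$ of \cite[\S2.1]{GR}.

\begin{lemma}\label{lem:L}
Let $A$ be dense and put $I=\m^r$.
\begin{enumerate}
\item[(a)] $\m=I+D$ and $I=I^2$. Every finite subset of $I$ lies in $a^2A$ for some $a\in I$ with $a^2\notin D$.
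\item[(b)] There are a flat module $L=IL$ and a map $\lambda\colon L\to A$ with image $I$ such that, for every module $X$, the kernel and cokernel of $L\ot_AX\to X$ are killed by $I$.
\end{enumerate}
Consequently $L\ot_AX=0$ if and only if $IX=0$.
\end{lemma}

\begin{proof}
(a) Given $x\in\m B$, choose $y\in\m B\setminus xB$. Then $x\in y\m B$. So $\m B$ is idempotent, and $\m=\m^j+D$ for all $j\ge1$. In particular $\m=I+D$ and $I=(I^2+D)^r\subseteq I^2$.

A finite subset of $I=I^{2r}$ lies in $J^{2r}$ for some finitely generated ideal $J\subseteq I$. Choose $a\in J$ with $J\subseteq aA+D$. Then $J^r\subseteq aA$, so $J^{2r}\subseteq a^2A$. Adding an element of $I\setminus D$ to the subset ensures that $a^2\notin D$.

(b) Let $\Lambda=\{a\in I:a^2\notin D\}$, and write $a\prec b$ if $a\in b^2A$. This is a strict partial order, and it is directed by (a). If $a=b^2w$, put $\tau_{ab}=aw\in I$. This does not depend on $w$, because $A[b^2]\subseteq A[a]$. If also $b=c^2w'$, then $a=c^2(bw'w)$. Therefore
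\[
\tau_{ab}\tau_{bc}=\tau_{ac},\qquad \tau_{ab}\,b^2=a^2 .
\]
Let $L$ be the direct limit of the free modules $Ae_a$ under the maps $e_a\mapsto\tau_{ab}e_b$, and put $\lambda(e_a)=a^2$. Then $L$ is flat, $L=IL$, and $\lambda(L)=I$.

The cokernel of $L\ot X\to X$ is $X/IX$. An element of the kernel has the form $e_a\ot x$ with $a^2x=0$. Given $u\in I$, choose $b\succ a$ with $u\in b^2A$. Then $u\tau_{ab}\in a^2A$, so $u(e_a\ot x)=e_b\ot u\tau_{ab}x=0$.

The last assertion holds because $L=IL$ and $L\ot X$ maps onto $IX$.
\end{proof}

\begin{lemma}\label{lem:gap}
Let $(S,P)$ be a local ring and $\fa$ an ideal such that $S/\fa$ is a zero-dimensional thickened chain ring. Let $M$ have finite flat dimension. Suppose that $\Tor_i(S/P,M)=0$ for all $i\ge0$ and that $n=\fd(\fa,M)\ge0$. Then $\Tor_n(Y,M)\ne0$ for every $Y\in\cC(\fa)$ that is not killed by a power of $P$.
\end{lemma}

\begin{proof}
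We may enlarge $\fa$, without changing $\cC(\fa)$, so that $B=S/\fa$ is a chain ring. Its maximal ideal $\n$ is nil. Put $T=\Tor_n(-,M)$ and suppose that $T(Y)=0$.

If $P$ killed $Y[\fa]$, then by induction $P^j$ would kill $Y[\fa^j]$, and a power of $P$ would kill $Y$. So $Y$ contains a module $B/J$ with $J\subsetneq\n$. For $u\in B$, the module $B/(J:u)$ embeds in $B/J$. Hence $T(B/(J:u))=0$.

Let $c\in\n\setminus J$. Let $U$ be the union of the chain of those ideals $(J:u)$ that do not contain $c$. Then $U\subseteq cB$, and $T(B/U)=0$ by passage to the colimit. Given $x\in\n$, let $j\ge0$ be maximal with $x^jc\notin J$; it exists because $x$ is nilpotent. Then $(J:x^j)$ contains $xc$ but not $c$. Thus $c\n\subseteq U$, and $cB/U$ is a vector space over $S/P$. All its Tor modules with $M$ vanish, so $T(B/cB)\cong T(B/U)=0$.

Fix $c_0\in\n\setminus J$. Every proper finitely generated ideal of $B$ containing $c_0$ has the form $cB$ with $c\in\n\setminus J$. By Lemma~\ref{lem:dev}, $T$ vanishes on $\cC(\fa')$, where $\fa'$ is the preimage of $c_0B$. Since $c_0$ is nilpotent, $\cC(\fa')=\cC(\fa)$. This contradicts the definition of $n$.
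\end{proof}

\section{The bound $d+2$}

In this section $(A,\m)$ is a thickened chain ring and $B=A/D$.

\begin{lemma}\label{lem:ft}
Let $(S,P)$ be a local $A$-algebra essentially of finite type, with $P$ lying over $\m$. There is a finitely generated ideal $\fy\subseteq P$ such that $S/(DS+\fy)$ is a chain ring.
\end{lemma}

\begin{proof}
The ring $S/DS$ is a quotient of $B[Z_1,\dots,Z_v]_Q$ for a prime $Q$ over $\m B$. Nonzero quotients of chain rings are chain rings. By induction on $v$, it suffices to treat $B[Z]_Q$.

Every nonzero $h\in B[Z]$ can be written as $bg$, where $b\in B$, $\deg g=\deg h$, and some coefficient of $g$ is $1$. If $Q=\m B[Z]$, then $g\notin Q$, and we take $\fy=0$. Otherwise $Q=\m B[Z]+(f)$ with $f$ monic, and we take $\fy=(f)$. Modulo $f$ we may assume $\deg h<\deg f$, and again $g\notin Q$. In both cases every element of $B[Z]_Q/\fy$ is a unit times the image of an element of $B$. So this ring is a chain ring.
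\end{proof}

\begin{proposition}\label{prop:bounds}
Let $S$ be an $A$-algebra essentially of finite type with $\dim S/\m S\le d$. Let $M$ be an $S$-module of finite flat dimension.
\begin{enumerate}
\item[(a)] $\fd(\m S,M)\le d+1$.
\item[(b)] If $A$ is dense and $\m=\sqrt{bA}$, then $\fd(bS,L\ot_AM)\le d+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) We may assume $n=\fd(\m S,M)\ge0$. Put $T=\Tor^S_n(-,M)$. The ring $S/\m S$ is Noetherian. Lemma~\ref{lem:dev} and a prime filtration give a prime $P\supseteq\m S$ with $T(S/P)\ne0$. By left exactness, $T(\kappa(P))\ne0$. Localize at $P$, and choose $x_1,\dots,x_d\in P$ such that $\m S+(x_1,\dots,x_d)$ contains a power of $P$.

Let $K$ be the Koszul complex over $S$ on the $x_i$. In the discrete case let $C$ be the mapping cone of $t\colon K\to K$. In the dense case let $C$ be the mapping cone of $L\ot_AK\to K$. Then $C$ is a complex of flat $S$-modules in degrees $0,\dots,d+1$.

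In either case, the kernel and cokernel of the induced map on $H_*(K)$ are killed by $\m^r$ and by the $x_i$. So $H_*(C)$ is killed by a power of $P$. Also $H_0(C)\ne0$, since it maps onto $\kappa(P)$. The highest nonzero homology module of $C$ therefore contains $\kappa(P)$, and $T$ does not vanish on it. Lemma~\ref{lem:top}(b) gives $n\le d+1$.

(b) Put $M'=L\ot_AM$. Since $L$ is flat,
\begin{equation}\label{eq:L}
\Tor_i^S(X,M')\cong L\ot_A\Tor_i^S(X,M)\cong\Tor_i^S(L\ot_AX,M).
\end{equation}
So $M'$ has finite flat dimension, and $\Tor_*^S(X,M')=0$ whenever $IX=0$.

We may assume $n=\fd(bS,M')\ge0$. Put $T=\Tor_n^S(-,M')$ and choose $X\in\cC(bS)$ with $T(X)\ne0$. Localize at a prime $P$ weakly associated to $T(X)$. It contains $b$, so it lies over $\m$. Choose $x_1,\dots,x_d$ as in (a), and put $\fa=(b,x_1,\dots,x_d)$. By \eqref{eq:weak}, $T(X[\fa])=T(X)[\fa]\ne0$. Hence $\fd(\fa,M')=n$, and $I$ does not kill $S/\fa$.

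The radical of $\fa$ is $P$. So the ideal $\fy$ of Lemma~\ref{lem:ft} is nilpotent modulo $\fa$, and $S/\fa$ is a zero-dimensional thickened chain ring. Moreover $\Tor_*^S(S/P,M')=0$. Thus Lemma~\ref{lem:gap} applies to $M'$.

Let $K$ be the Koszul complex on $b,x_1,\dots,x_d$, and put $C=L\ot_AK$. Its homology $L\ot_AH_*(K)$ is killed by $\fa$, and $H_0(C)=L\ot_AS/\fa\ne0$. Its highest nonzero homology module $Y$ satisfies $Y=IY$, so no power of $P$ kills $Y$. Lemma~\ref{lem:gap} gives $T(Y)\ne0$, and Lemma~\ref{lem:top}(b) gives $n\le d+1$.
\end{proof}

\begin{proposition}\label{prop:top}
Let $S$ be an $A$-algebra essentially of finite type, all of whose fibres have dimension at most $d$. Let $M$ be an $S$-module with $d+2\le n=\fd_SM<\infty$. Let $X$ be an $S$-module with $DX=0$, and let $\xi\in H=\Tor_n^S(X,M)$ satisfy $\sqrt{\Ann_A\xi}=\m$. Then $A$ is dense, $\m\xi=0$, $\fd(\m S,M)=d+1$, and $n=d+2$.
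\end{proposition}

\begin{proof}
If $\m=tA+D$, then $\Tor_n^S(X[t],M)=H[t]\ne0$, while $\m$ kills $X[t]$. This contradicts Proposition~\ref{prop:bounds}(a). So $A$ is dense.

We claim that, for $b\in\m$, $\eta\in H$ and $j\ge1$,
\begin{equation}\label{eq:rad}
b^j\eta=0\ \Longrightarrow\ b\eta=0 .
\end{equation}
Suppose that $b^j\eta=0\ne b\eta$. Since $H$ is a $B$-module, comparability gives $\Ann_A\eta\subseteq bA+D$. Localize everything at the prime $\q=\sqrt{bA}$. The annihilator of $\eta/1$ lies in $bA_\q+D_\q$ and has radical $\q A_\q$. By the first paragraph, $A_\q$ is dense.

Let $I'$ and $L'$ be given by Lemma~\ref{lem:L} for $A_\q$. Since $I'+D_\q=\q A_\q\ne bA_\q+D_\q$, the ideal $I'$ does not kill $\eta/1$. But $\eta/1$ lies in $H_\q[b^j]=\Tor_n(X_\q[b^j],M_\q)$. By \eqref{eq:L}, $\Tor_n(X_\q[b^j],L'\ot M_\q)\ne0$. This contradicts Proposition~\ref{prop:bounds}(b) and proves \eqref{eq:rad}.

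Taking $\eta=\xi$ gives $\m\xi=0$. If $\xi\in\m H$, then $\xi=b\eta$ for a single $b\in\m$, since $B$ is a chain ring. Then $b^2\eta=0\ne b\eta$, contrary to \eqref{eq:rad}. Hence $H\ne\m H$.

Now consider the exact sequences of $S$-modules
\[
0\to Y_1\to L\ot_AX\to IX\to0,\qquad 0\to IX\to X\to Y_0\to0 .
\]
By Lemma~\ref{lem:L}, $Y_0$ and $Y_1$ lie in $\cC(\m S)$. If $\Tor_n(Y_0,M)$ and $\Tor_{n-1}(Y_1,M)$ both vanished, then $L\ot_AH\to H$ would be onto, giving $H=IH$. Therefore
\[
d+1\le n-1\le\fd(\m S,M)\le d+1 ,
\]
where the last inequality is Proposition~\ref{prop:bounds}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Suppose that $d+2\le n=\fd_SM<\infty$, and choose $X$ with $\Tor_n^S(X,M)\ne0$. After localizing at a suitable maximal ideal of $R$, we may assume that $R=A$ is a thickened chain ring. Replacing $X$ by a suitable $D^jX/D^{j+1}X$, we may assume $DX=0$. Choose $0\ne\xi\in\Tor_n^S(X,M)$ and localize at the prime $\sqrt{\Ann_A\xi}$. Proposition~\ref{prop:top} gives $n=d+2$. Sharpness is Example~\ref{ex:sharp}.
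\end{proof}

\section{Gaussian rings: the value zero}

From now on $(A,\m,k)$ is a local Gaussian ring, $D=\{x\in A:x^2=0\}$ and $B=A/D$. Localizations of Gaussian rings are Gaussian, and the formation of $D$ commutes with localization. We use the following results of Tsang \cite{T} and Bazzoni--Glaz \cite{BG}, collected in \cite[Theorems 2.6 and 2.7]{DT}.
\begin{enumerate}
\item[(G1)] $D$ is an ideal, $D^2=0$, and $B$ is a chain ring.
\item[(G2)] If $a\notin D$, then $A[a]\subseteq D$.
\item[(G3)] For all $a,b\in A$, the ideal $(a,b)^2$ equals $a^2A$ or $b^2A$. In particular $aD\subseteq a^2A$, and so $D\subseteq aA+A[a]$.
\end{enumerate}
Thus we take $r=2$, and $I=\m^2$ in the dense case.

Call $A$ \emph{tight} if $\m=D$, or if $A$ has a submodule isomorphic to $B/aB$ for some $a\in\m\setminus D$. The second alternative is the failure of \cite[Property 3.8]{DT}, and the next lemma is a variant of \cite[Lemma 3.9]{DT}.

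\begin{lemma}\label{lem:flat}
If $A$ is not tight, then $\m^2$ is nonzero and flat. If $A$ is also dense, then $\lambda\colon L\to\m^2$ is an isomorphism.
\end{lemma}

\begin{proof}
Since $\m\ne D$, we have $\m^2\ne0$. Suppose that $\m=tA+D$. Then $t\notin D$, so $A[t]\subseteq D$, and $\m$ kills $A[t]$. As $k=B/tB$ does not embed in $A$, we get $A[t]=0$. By (G3), $\m=tA$, and hence $\m^2\cong A$.

Now let $A$ be dense. Let $xe_a\in\ker\lambda$ with $x\ne0$. Then $xa^2=0$ and $a^2\notin D$, so $x\in D$ and $\Ann x\supseteq a^2A+D$. Since $A$ is not tight, there is $c\in\Ann x$ outside $a^2A+D$. Then $a^2\equiv cu\pmod D$ for some $u\in\m$, and we may take $u\in I$. Choose $b\succ a$ such that $u=b^2u'$ for some $u'$. In $B$ we have
\[
b^2(\tau_{ab}-cu')=0,\qquad cb^2\ne0 .
\]
Lemma~\ref{lem:chain} gives $B[b^2]\subseteq cB$. So $\tau_{ab}\in cA+D\subseteq\Ann x$, and $xe_a=x\tau_{ab}e_b=0$.
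\end{proof}

\begin{lemma}\label{lem:tight}
Let $M$ have finite flat dimension, let $c\in\m$, and suppose that $n=\fd(c,M)\ge1$. Put $T=\Tor_n^A(-,M)$, and let $X\in\cC(c)$ satisfy $DX=0$.
\begin{enumerate}
\item[(a)] If $a\in\m\setminus D$, $c\in aA+D$ and $T(B/aB)=0$, then $T(X)[a]=0$.
\item[(b)] If $\q$ is weakly associated to $T(X)$, then $A_\q$ is not tight.
\item[(c)] There is a prime $\q$ containing $c$ such that $A_\q$ is not tight.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $a'B\supseteq aB$, then $B/a'B$ embeds in $B/aB$ by Lemma~\ref{lem:chain}, so $T(B/a'B)=0$. By Lemma~\ref{lem:dev}, $T$ vanishes on all $B/aB$-modules. Hence $T(X)[a]=T(X[a])=0$.

(b) We have $c\in\q$. After localizing, we may assume $\q=\m$. Lemma~\ref{lem:top}(b), applied to $A\xrightarrow{c}A$ with $s=e=1$, gives $T(A[c])=0$. Suppose that $A$ is tight.

If $\m=D$, then $k$ embeds in $A[c]$ and $X$ is a $k$-vector space. So $T(X)=0$, a contradiction.

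Otherwise $B/aB$ embeds in $A$ for some $a\in\m\setminus D$. If $aB\subseteq cB$, Lemma~\ref{lem:chain} allows us to replace $a$ by $c$. So we may assume $c\in aA+D$. Then $B/aB$ embeds in $A[c]$, and $T(B/aB)=0$. Now (a) contradicts \eqref{eq:weak}.

(c) Choose $Y\in\cC(c)$ with $T(Y)\ne0$. Then $T$ is nonzero on $DY$ or on $Y/DY$, and (b) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(1)]
We show that the following are equivalent:
\begin{enumerate}
\item[(i)] $\Fwd R\ge1$;
\item[(ii)] some $R_\p$ is not tight;
\item[(iii)] some $\p^2R_\p$ is nonzero and flat.
\end{enumerate}
For (i)$\Rightarrow$(ii), localize and apply Lemma~\ref{lem:tight}(c) with $c=0$. Lemma~\ref{lem:flat} gives (ii)$\Rightarrow$(iii). If (iii) holds, then $R_\p/\p^2R_\p$ has flat dimension exactly one, since a flat cyclic module over a local ring is free.
\end{proof}

\section{Gaussian rings: the value two}\label{sec:two}

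We prove Theorem~\ref{B}(2). The last sentence of Theorem~\ref{B} then follows from Theorem~\ref{A}.

If $\p R_\p$ is nonzero and flat, then $\kappa(\p)$ has flat dimension one. If moreover $\kappa(\p)\subseteq F$ with $F$ flat, then $F/\kappa(\p)$ has flat dimension two. By Theorem~\ref{A}, $\Fwd R=2$.

Conversely, suppose that $\Fwd R=2$. Then some localization $A$ of $R$ at a maximal ideal has a module $M$ of flat dimension two. Put $T=\Tor_2^A(-,M)$.

Let $(F_\bullet,\partial)$ be a free resolution of $M$. For $i\ge1$, a class in $\Tor_i(A/J,M)$ is represented by an element $x\in F_i$ with $\partial x\in JF_{i-1}$. We use the following observation from the proof of \cite[Lemma 3.3]{DT}.
\begin{quote}
$(*)$ If $uJ\subseteq J'$ and $u\,\partial x=0$, then the map on $\Tor_i(-,M)$ induced by $u\colon A/J\to A/J'$ kills the class of $x$.
\end{quote}
Indeed, $ux$ is a cycle of $F_\bullet$, hence a boundary.

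\subsection*{Step 1: choosing the prime}

By Lemma~\ref{lem:dev} with $\fa=D$, there is $c\in\m$ such that $T(X)\ne0$ for $X=B/cB$. Choose $0\ne\xi\in T(X)$ and localize at $\sqrt{\Ann\xi}$. We keep the same notation, and show that the new local ring has the required properties.

By Proposition~\ref{prop:top} with $S=A$ and $d=0$, the ring $A$ is dense, $\m\xi=0$, and $\fd(\m,M)=1$. Hence $\Tor_1(k,M)\ne0$, and $\Tor_1(-,M)$ is left exact on $\cC(\m)$. By Lemma~\ref{lem:tight}(b), applied with the element $0$, the ring $A$ is not tight. So $I=\m^2\cong L$ is nonzero and flat.

We also need $c\notin D$. This follows from $T(B)=0$, which is \cite[Lemma 3.3]{DT}; here is the proof. Let $x$ represent a class in $T(B)$, so that $\Ann(\partial x)\supseteq D$. If equality holds, then $B$ embeds in $F_1$, and $T(B)=0$. Otherwise choose $u\notin D$ with $u\,\partial x=0$. The map $u\colon A/D\to A/uD$ is injective by (G2). By $(*)$ and left exactness of $T$, the class of $x$ is zero.

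\subsection*{Step 2: $\m=\m^2$}

Suppose not. Since $\m=I+D$, there is $\delta\in D\setminus I$. Multiplication by $\delta$ embeds $k$ in $A/I$, so it induces an injection on $\Tor_1(-,M)$.

Let $x$ represent a nonzero class in $\Tor_1(k,M)$. The coordinates of $\partial x$ lie in $aA+D$ for some $a\in I\setminus D$. By (G3) and (G2), we can write $\delta=ay+\delta'$ with $\delta'\in A[a]\subseteq D$. Then $\delta'$ defines the same embedding $k\to A/I$, and $\delta'\partial x=0$. This contradicts $(*)$.

Thus $\m=\m^2\cong L$ is nonzero and flat. Put $M'=\m\ot_AM$. It contains $\Tor_1(k,M)=\ker(M'\to M)$, so \emph{$k$ embeds in $M'$}.

\subsection*{Step 3: there is $b\in\m$ with $\fd(b,M')\le0$}

\emph{Case 1: $\m=\sqrt{bA}$ for some $b$.}
Suppose that $b$ is regular. Then $b\notin D$, and $D\subseteq bA$ by (G3). So $B/bB=A/bA$ has flat dimension one, and $T(B/bB)=0$. Lemma~\ref{lem:tight}(a), applied with the element $0$, gives $T(X)[b]=0$. This contradicts $\m\xi=0$.

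Hence $b$ is a zero divisor, and $Y=\m[b]\cong\m\ot A[b]$ is nonzero. It satisfies $Y=\m Y$. Suppose that $n=\fd(b,M')\ge0$. By \eqref{eq:L}, $\Tor_*(k,M')=0$. Lemma~\ref{lem:gap} with $\fa=bA$ now gives $\Tor_n(Y,M')\ne0$. Lemma~\ref{lem:top}(b), applied to the complex $\m\xrightarrow{b}\m$, gives $n=0$.

\medskip
\emph{Case 2: $\m$ is not the radical of a principal ideal.}
Then $\m$ is the union of the chain of nonmaximal primes. Let $N$ be the nilradical. It is a nonmaximal prime, and $V=A/N$ is a valuation domain.

We may assume $c\notin N$. Indeed, if $c\in N$, choose $c'\in\m\setminus N$. Since $c\notin D$, Lemma~\ref{lem:chain} gives $X[c']\cong B/c'B$, and $\xi\in T(X)[c']=T(X[c'])$.

Following \cite{Z}, put
\[
\ft=\ker(A\to A_N)=\bigcup_{s\notin N}A[s]\subseteq D .
\]
This ideal has three properties, the first two of which are in \cite[Lemma 3.1]{Z}.
\begin{itemize}
\item $N\ft=0$. For $s\notin N$ we have $N\subseteq sA+D$, and this ideal kills $A[s]$.
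\item $u\ft=u^2\ft$ for all $u\in A$. This is clear for $u\in N$. If $u\notin N$ and $y\in\ft$, then $uy=u^2z$ for some $z$ by (G3). Here $z\in\ft$, because $u$ is a unit in $A_N$.
\item $\ft=\m\ft$. For $s\notin N$, flatness of $\m$ gives $A[s]/\m A[s]\cong\Tor_1(k,sA)\cong\Tor_2(k,A/sA)=0$.
\end{itemize}

Let $U$ be the cokernel of $A\to A_N$. The map $A\to U$, $y\mapsto y/c$, has kernel $cA+\ft$, which equals $cA+D$ by (G3). So $X$ embeds in $U$, and
\[
T(X)\hookrightarrow\Tor_2(U,M)\cong\Tor_1(A/\ft,M)\subseteq\ft\ot_AM .
\]
We may thus regard $\xi$ as a nonzero element of $\ft\ot_AM$ killed by $\m$.

Let $\q$ be a prime of $A$. If $u\notin\q$, then $\q\subseteq u\q+N$, so $\q\ft=u\q\ft$. If $u\in\q$, then $u\ft=u^2\ft\subseteq u\q\ft$. In both cases $\q\ft\cap u\ft=u\q\ft$. Over a valuation domain, a submodule $E'\subseteq E$ with $E'\cap uE=uE'$ for all $u$ is pure \cite{W}. So $\q\ft$ is a pure $V$-submodule of $\ft$. Tensoring over $V$ with $M/NM$ shows that $\q\ft\ot_AM\to\ft\ot_AM$ is injective.

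Now $\ft=\m\ft$ is the union of the $\q\ft$ with $\q$ nonmaximal. So there is a nonmaximal prime $\q_0$ such that $\xi\in\q\ft\ot_AM$ for all primes $\q\supseteq\q_0$.

We claim that \emph{$A_\q$ is tight for every nonmaximal prime $\q\supseteq\q_0$}. Choose $s\in\m\setminus\q$. It acts surjectively on $\q\ft$. It does not act bijectively, because it kills $\xi$. So $s$ kills a nonzero element of $\q\ft$. By comparability in $V$, this element has the form $uy$ with $u\in\q$ and $y\in\ft$. Since $uy\ne0$, we have $u\notin N$ and
\[
suA+D\subseteq\Ann y\subseteq uA+D .
\]
Hence $yA_\q\cong B_\q/uB_\q$, where $u$ is a nonunit of $A_\q$ that is not nilpotent. This proves the claim.

Choose $b\in\m\setminus\q_0$. Every prime containing $b$ contains $\q_0$. Let $Y\in\cC(b)$, $i\ge1$ and $W=\Tor_i(Y,M)$. Then $W_\q=0$ for every nonmaximal prime $\q$. This is clear if $b\notin\q$. If $b\in\q$, it follows from the claim and Lemma~\ref{lem:tight}(c) applied to $A_\q$.

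Let $w\in W$ and $u\in\m$. Some $s\notin\sqrt{uA}$ kills $w$, and $u\in sA+D$. So $\m\subseteq\Ann w+D$, and $\m=\m^2\subseteq\Ann w$. Thus $\m W=0$, and \eqref{eq:L} gives $\Tor_i(Y,M')=L\ot W=0$.

\subsection*{Step 4: constructing the flat module}

Take $b$ as in Step 3, and let a subscript $b$ denote inversion of $b$. Choose a surjection $G\to M'_b$ from a free $A_b$-module, with kernel $Z$. The pullback $F=M'\times_{M'_b}G$ satisfies $F_b\cong G$ and fits in an exact sequence
\[
0\to Z\to F\to M'\to0 .
\]
Since $b$ acts bijectively on $Z$, we have $F[b]\cong M'[b]$. So $k$ embeds in $F$.

It remains to show that $F$ is flat. Suppose first that every element of a module $Y$ is killed by a power of $b$. Then $\Tor_*(Y,Z)=0$. By Step 3 and passage to colimits, $\Tor_i(Y,F)\cong\Tor_i(Y,M')=0$ for $i\ge1$.

For an arbitrary module $Y$, this applies to the kernel $Y'$ and the cokernel $Y''$ of $Y\to Y_b$. Also $\Tor_1(Y_b,F)\cong\Tor_1(Y,G)=0$. The sequence $0\to Y/Y'\to Y_b\to Y''\to0$ gives $\Tor_1(Y/Y',F)=0$, and hence $\Tor_1(Y,F)=0$. So $F$ is flat. This completes the proof of Theorem~\ref{B}.\qed

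\begin{proof}[Proof of Corollary~\ref{C}]
Let $(A,\m,k)$ be a localization of $R$ at a prime. The primes $\sqrt{bA}$ with $b\in\m$ form a chain with union $\m$. By the chain condition, $\m=\sqrt{bA}$ for some $b$. It suffices to show that $k$ embeds in a flat module if and only if $\m$ consists of zero divisors.

Regular elements act injectively on flat modules, which gives one direction. Conversely, suppose that $\m$ consists of zero divisors. If $\m=tA+D$, then $A[t]$ is nonzero and killed by $\m^2$, so $k$ embeds in $A$.

Let $A$ be dense. We may assume $b\notin D$: if $b\in D$, then $\m$ is nil, and any element of $\m\setminus D$ can replace $b$. By Lemma~\ref{lem:L}(a), choose $a_0=b,a_1,a_2,\dots$ in $\m$ with $a_j\in a_{j+1}^2A+D$. Given $u\in\m$, choose $j$ with $u^{2^j}\in b^2A$. If $a_j\in uB$, then $b\in b^2B$, which is impossible. So $u\in a_jB$. Thus $\m$ is generated by $D$ and the $a_j$.

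Choose $0\ne\delta_0\in A[b]\subseteq D$. Each $a_j$ has a power that kills $\delta_0$. For $j\ge1$ choose inductively a power $u_j$ of $a_j$, possibly $1$, such that $\delta_j=u_j\delta_{j-1}$ is nonzero and killed by $a_j$. In the flat module
\[
\varinjlim\bigl(A\xrightarrow{u_1}A\xrightarrow{u_2}A\to\cdots\bigr),
\]
the image of $\delta_0$ is nonzero and killed by $\m$.
\end{proof}

\section{Examples}

\begin{example}[Theorem~\ref{A} is sharp]\label{ex:sharp}
Let $(V,\n)$ be a valuation domain with value group $\mathbb Q$ that contains its residue field $k$. Take $0\ne t\in\n$ and put $B=V/t\n$; compare the examples in \cite{C1,Z}. The maximal ideal $\n/t\n\cong\n\ot_VB$ is nonzero and flat, and $tB\cong k$. So $M=B/tB$ has flat dimension two. Choose $Y$ with $\Tor_2^B(Y,M)\ne0$.

The finitely generated $V$-algebra $S=B[Z_1,\dots,Z_d]$ has fibres of dimension at most $d$. Let the $Z_i$ act as zero on $M$ and $Y$. Tensoring a flat $B$-resolution of $M$ of length two with the Koszul complex on the $Z_i$ gives a flat $S$-resolution of length $d+2$. It also gives $\Tor^S_{d+2}(Y,M)\cong\Tor_2^B(Y,M)\ne0$. Hence $\Fwd S=d+2$.

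The $j$-fold tensor power $B^{\ot j}$ over $k$ is local with nil maximal ideal. By the K\"unneth formula, $M^{\ot j}$ has flat dimension $2j$ over it. So nil extensions of a field admit no uniform bound. Since $B^{\ot j}$ is a zero-dimensional $V$-algebra, the finite type hypothesis cannot be dropped either.
\end{example}

For a valuation domain $V$, the trivial extension $A=V\ltimes E$ is Gaussian if and only if $aE=a^2E$ for all $a\in V$ \cite[Proposition 2.1]{C2}. Here $D=E$ and $B=V$.

\begin{example}[All three values]
Let $(V,\n,k)$ have value group $\mathbb Q$ and fraction field $K$. Let $A=V\ltimes E$ be Gaussian. Its localization at the minimal prime is tight, and has $\Fwd=0$. So only the maximal ideal $\m$ matters. The ring $A$ is tight exactly when $E$ contains $V/aV$ for some $0\ne a\in\n$. We obtain:
\[
\begin{array}{c|cccc}
E & K/V & k & K/\n\oplus k & K/\n\oplus K/\n\\ \hline
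\Fwd A & 0 & 1 & 1 & 2
\end{array}
\]
The first ring is tight. The others are not, since no nonzero element of $E$ has a principal annihilator. The condition in Theorem~\ref{B}(2) forces $\m/\m^2=\Tor_1(k,k)=0$, and this fails for the two middle rings. For the last ring, $\m\cong\n\ot_VA$ is flat and $k$ embeds in $A$.

All four rings are total rings of quotients. For a chain ring that is a total ring of quotients, the value $1$ does not occur \cite[Theorem 2 and Proposition 4]{C1}.
\end{example}

\begin{example}[The chain condition in Corollary~\ref{C} is needed]\label{ex:unbranched}
Let $(V,\n,k)$ have value group $\bigoplus_{j\ge1}\mathbb Z$, ordered lexicographically. Its nonmaximal primes form a chain $0=\p_0\subsetneq\p_1\subsetneq\cdots$ with union $\n$, and each $V_{\p_j}$ has a principal maximal ideal. Put $E=\bigoplus_{j\ge1}\kappa(\p_j)$ and $A=V\ltimes E$.

The ring $A$ is Gaussian. Its maximal ideal $\m\cong\n\ot_VA$ is nonzero, flat, idempotent, and consists of zero divisors. Nevertheless $\Fwd A=1$.

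Indeed, $\Fwd A\ge1$ by Theorem~\ref{B}(1). All localizations at nonmaximal primes are discrete, so they have $\Fwd\le1$ by Proposition~\ref{prop:top}. By Theorem~\ref{B}(2), it remains to see that $k$ embeds in no flat module $F$. For $0\ne s\in\n$ we have
\[
F[\m]\subseteq F[s]=A[s]F\subseteq EF\cong\bigoplus_{j\ge1}\kappa(\p_j)\ot_AF .
\]
Any element of $\n\setminus\p_j$ acts bijectively on the $j$th summand. Hence $F[\m]=0$.
\end{example}

\end{document}
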